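\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ho}{\mathrm H}

\begin{document}

\title{Powers of edge ideals with linear resolutions and without linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)$ be the edge ideal of a gapfree graph $G$. It is known that $I(G)^q$ has linear resolution exactly when $q\ge \reg I(G)-1$, and that $I(G)^q$ has linear quotients for $q\gg0$. We prove that the first power with linear quotients is not bounded by any function of the regularity. For every $N$ we construct a gapfree graph $G$ with $\reg I(G)=3$ over every field for which none of $I(G),I(G)^2,\ldots,I(G)^N$ has linear quotients, although every power from the second on has linear resolution. This gives a negative answer to a question of Hibi and Seyed Fakhari at every exponent $q\ge2$.
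\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph and let $K$ be a field. The \emph{edge ideal} $I(G)\subset K[x_v : v\in V(G)]$ is generated by the monomials $x_ax_b$ with $\{a,b\}\in E(G)$. The graph $G$ is \emph{gapfree} if its complementary graph $G^c$ has no induced $4$-cycle. A monomial ideal has \emph{linear quotients} if its minimal monomial generators admit an ordering $u_1>u_2>\cdots$ in which each colon ideal $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. For an ideal generated in one degree, such an ordering is a combinatorial certificate that the ideal has linear resolution over every field \cite[Proposition 8.2.1]{HH}.

For edge ideals themselves the certificate is always available. By Fr\"oberg's theorem \cite{F}, $I(G)$ has linear resolution if and only if $G^c$ is chordal. In that case $I(G)$ and all of its powers have linear quotients; see \cite{HHZ} and \cite[Chapter 10]{HH}.

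Nevo and Peeva \cite{NP} conjectured that all large powers of the edge ideal of a gapfree graph have linear resolution. Erey, Faridi, H\`a, Hibi, Kara and Morey \cite{E+} proposed to approach this conjecture through linear quotients. They found families of gapfree graphs with nonchordal complement for which $I(G)^q$ has linear quotients for all $q\ge2$. The same holds for complements of cycles of length at least five \cite{B+} and for gapfree graphs with matching number three \cite{E3}.

The conjecture of Nevo and Peeva was recently proved by Dupont Garc\'ia \cite{DG} and, independently, by H\`a \cite{Ha}. More precisely, \cite[Theorem 1]{DG} states that, over any field, every gapfree graph with an edge satisfies
\begin{equation}\label{eq:reg}
\reg I(G)^q=\max\{2q,\ \reg I(G)+q-1\}\qquad (q\ge1).
\end{equation}
The cases $q=2,3$ are due to Minh and Vu \cite{MV}. Thus $I(G)^q$ has linear resolution exactly when $q\ge\reg I(G)-1$. Chau \cite{Ch} then proved that $I(G)^q$ has linear quotients for $q\gg0$, with a bound given by the matching number of a blow-up of $G$. What remains is to compare the two thresholds. The following question is raised by Hibi and Seyed Fakhari in the introduction of \cite{HS}.

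\begin{Question}\label{q:main}
If $G$ is gapfree, does $I(G)^q$ have linear quotients for all $q\ge\reg I(G)-1$?
\end{Question}

We show that the answer is negative, and remains negative when $\reg I(G)-1$ is replaced by any function of the regularity.

\begin{Theorem}\label{t:main}
For every integer $N\ge1$ there is a gapfree graph $G$ such that
\begin{enumerate}
\item $\reg I(G)=3$ over every field;
\item $I(G)^q$ has linear resolution over every field for all $q\ge2$;
\item $I(G)^q$ does not have linear quotients for any $1\le q\le N$.
\end{enumerate}
\end{Theorem}

The value $3$ is the smallest possible, since in regularity $2$ all powers have linear quotients. Part (2) follows from (1) and \eqref{eq:reg}. The proofs of (1) and (3) do not use \eqref{eq:reg}.

The obstruction to linear quotients is order-theoretic. In Section \ref{s:lambda} we attach to a linear quotients order the function $\lambda$ that sends a set of vertices to the largest generator supported on it, and we record four properties of this function. Section \ref{s:glue} gives a gluing lemma that preserves gapfreeness and the bound $\reg I(G)\le3$. In Section \ref{s:chambers} we build a graph with disjoint vertex sets $Y,S_1,\ldots,S_m$ for which every linear quotients order of a small power satisfies $\lambda(S_i)\le\lambda(Y)$ for some $i$ (Proposition \ref{p:forced}). Section \ref{s:random} provides a pattern, chosen at random, for gluing many copies of this graph. Finally, in Section \ref{s:proof} we show that any linear quotients order for the glued graph would violate the inequality in one of the copies.

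\section{The largest generator on a set of vertices}\label{s:lambda}

We work throughout with the complementary graph $H=G^c$. The words \emph{adjacent}, \emph{neighbor}, \emph{clique} and \emph{independent} refer to $H$ and to the graphs from which it is built. A \emph{nonclique} is a set of vertices containing two nonadjacent vertices. The \emph{support} of a monomial $u$ is $\supp u=\{v : x_v\mid u\}$, and \emph{generator} means minimal monomial generator. A set of vertices contains the support of a generator of $I(G)^q$ if and only if it is a nonclique.

\begin{Definition}
Let $r\ge2$. We say that $H$ is \emph{$r$-ordered} if we are given an integer $q$ with $2\le 2q\le r$ and a linear quotients order $>$ for $I(H^c)^q$. For a nonclique $W$, we then write $\lambda(W)$ for the largest generator whose support lies in $W$.
\end{Definition}

The next lemma is all that we use about linear quotients. Its first and third parts correspond to the monotonicity and locality axioms for the LP-type problems of Sharir and Welzl \cite{SW}. The fourth part comes from the fact that generators are products of edges.

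\begin{Lemma}\label{l:lambda}
Let $H$ be $r$-ordered, let $W$ be a nonclique, and put $u=\lambda(W)$.
\begin{enumerate}[\rm(L1)]
\item If $W\subseteq W'$, then $u\le\lambda(W')$.
\item We have $|\supp u|\le r$, and $\lambda(W')=u$ whenever $\supp u\subseteq W'\subseteq W$.
\item If $\lambda(W\cup\{z\})=u$ for every $z\in Z$, then $\lambda(W\cup Z)=u$.
\item If every vertex of $Z$ is adjacent to every vertex of $\supp u$, then $\lambda(W\cup Z)=u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first two parts are immediate. For (L3), suppose that a generator $v>u$ has support in $W\cup Z$. By the definition of linear quotients, there are a generator $w>u$ and a vertex $z\in\supp v$ with $w\mid ux_z$. Then $\supp w\subseteq W\cup\{z\}$, so $\lambda(W\cup\{z\})>u$. This is impossible for $z\in W$ and for $z\in Z$.

For (L4), let $z\in Z$. No edge of $G$ joins $z$ to $\supp u$, so a product of edges of $G$ with support in $\supp u\cup\{z\}$ does not involve $x_z$. Hence $\lambda(\supp u\cup\{z\})=u$. By (L2), the same equality holds for $z\in W$. Now apply (L3) to the sets $\supp u$ and $W\cup Z$.
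\end{proof}

\section{Gluing graphs, and regularity three}\label{s:glue}

For a graph $H$, let $\Delta(H)$ be its clique complex and let $H[W]$ be the induced subgraph on $W\cap V(H)$.

\begin{Definition}
A graph $H$ is \emph{tame} if it has no induced $4$-cycle and
$\Ho_i(\Delta(H[W]);K)=0$ for all $i\ge2$, all vertex sets $W$ and all fields $K$.
\end{Definition}

The ideal $I(H^c)$ is the Stanley--Reisner ideal of $\Delta(H)$. Hochster's formula \cite[Theorem 8.1.1]{HH} reads
\[
\beta_{i,j}(I(H^c))=\sum_{|W|=j}\dim_K\widetilde{\Ho}_{j-i-2}(\Delta(H[W]);K).
\]
Therefore, if $H$ is tame, then $H^c$ is gapfree and $\reg I(H^c)\le3$ over every field.

\begin{Example}\label{e:tame}
The clique complex of a chordal graph has no homology in positive degrees, so chordal graphs are tame. In particular, a \emph{split graph}, whose vertex set is the union of a clique and an independent set, is tame.

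For a graph $H$ and a disjoint set $\Sigma$, let $H*\Sigma$ be obtained by adding $\Sigma$ as a clique joined to every vertex of $H$. If $H$ is tame, then so is $H*\Sigma$. Indeed, a vertex of $\Sigma$ lies on no induced $4$-cycle, and every induced subcomplex containing it is a cone.
\end{Example}

\begin{Definition}
A \emph{handle} of a graph is an independent set $S$ with $|S|\ge2$ such that every vertex adjacent to two vertices of $S$ is adjacent to all of $S$. We write $R(S)$ for the set of common neighbors of $S$.
\end{Definition}

In a tame graph, $R(S)$ is a clique. A handle of $H$ is also a handle of $H*\Sigma$.

\begin{Definition}[{\bf Gluing along a graph}]\label{d:glue}
Let $\Theta$ be a finite simple graph with no cycle of length at most $40$; we call its vertices \emph{nodes}. Suppose that each node $t$ carries a tame graph $H_t$, called a \emph{bag}. Suppose that each edge $e=tt'$ carries an isomorphism between an induced chordal subgraph of $H_t$ and an induced subgraph of $H_{t'}$. We denote both subgraphs by $A_e$ and call them the \emph{gluing set} of $e$. The \emph{glued graph} is obtained from the disjoint union of the bags by making all these identifications.

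A vertex of $H_{t_0}$ \emph{travels} along a walk $t_0,\ldots,t_k$ if the composite of the corresponding isomorphisms is defined at that vertex.
\end{Definition}

\begin{Lemma}\label{l:glue}
Let $H$ be a glued graph, and assume that
\begin{enumerate}
\item[\rm(G1)] no vertex travels along a nonbacktracking walk of length $5$.
\end{enumerate}
Then every bag is an induced subgraph of $H$. Moreover, $H$ is tame provided that
\begin{enumerate}
\item[\rm(G2)] whenever two nonadjacent vertices lie in a common gluing set, a single bag contains both of them and every common neighbor that they have in any bag.
\end{enumerate}
If all gluing sets are cliques, then {\rm(G2)} is vacuous and every handle of a bag is a handle of $H$.
\end{Lemma}

\begin{proof}
Let $v$ be a vertex of $H$. Join two representatives of $v$ when one of the given isomorphisms matches them. A nonbacktracking walk in the resulting connected graph projects to a nonbacktracking walk in $\Theta$. By (G1), this graph is a tree of diameter at most $4$. It embeds in $\Theta$, since $\Theta$ has no short cycles. Its image $T_v$ consists of the nodes $t$ with $v\in H_t$ and the edges $e$ with $v\in A_e$. In particular, no two vertices of one bag are identified.

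A connected graph of diameter at most $16$ that contains a cycle contains one of length at most $33$. Hence a union of trees $T_v$ is a tree if they all meet one fixed $T_{v_0}$ among them, or if there are at most four of them and their union is connected. Recall also that pairwise intersecting subtrees of a tree have a nonempty tree as their intersection. We obtain three consequences.
\begin{enumerate}[(i)]
\item If $a,b$ lie in a common bag, then $T_a\cap T_b$ is connected. So $a,b$ are adjacent in all bags containing them or in none, and the bags are induced subgraphs.
\item If $a,c$ lie in a common bag and $b$ is adjacent to both, then some bag contains $a,b,c$.
\item For each nonempty clique $F$ of $H$, the intersection $T_F=\bigcap_{v\in F}T_v$ is a nonempty tree.
\end{enumerate}

Orient the edges of $\Theta$ and fix $W\subseteq V(H)$. The inclusions, taken with signs in the first map, give a sequence of unreduced simplicial chain complexes over $K$:
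\[
0\to\bigoplus_e C_\bullet(\Delta(A_e[W]))\to\bigoplus_t C_\bullet(\Delta(H_t[W]))\to C_\bullet(\Delta(H[W]))\to0.
\]
The part belonging to a clique $F$ is the augmented chain complex of $T_F$, so the sequence is exact by (iii). For $i\ge2$, the middle term has no homology in degree $i$ because the bags are tame. The left term has none in degree $i-1$ because the gluing sets are chordal. Thus $\Ho_i(\Delta(H[W]);K)=0$.

Suppose that $a,b,c,d$ form an induced $4$-cycle, in this order. The intersection graph of subtrees of a tree is chordal, so we may assume that $T_a$ meets $T_c$. By (ii), each of $b,d$ lies in a bag with $a$ and $c$. If $T_a\cap T_c$ is a single node, then its bag contains the whole cycle. Otherwise $a,c$ lie in a common gluing set, and (G2) supplies a bag containing the whole cycle. Both conclusions contradict the tameness of the bags.

Finally, if all gluing sets are cliques, then two nonadjacent vertices of a bag lie in no other bag. By (ii), all their common neighbors belong to that bag. The statement about handles follows.
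\end{proof}

\section{Chambers, and a forced inequality}\label{s:chambers}

The following construction produces a family of cliques, each of which can be varied in $k$ disjoint places. Its inductive step resembles the replacement product of graphs (cf.\ \cite{RVW}).

\begin{Proposition}\label{p:chambers}
Let $B$ be a tame graph, let $\beta_1,\ldots,\beta_b$ be cliques of $B$ with $b\ge1$, and let $k\ge0$. There are a tame graph $X$, a finite nonempty set $\Cc$ of \emph{chambers}, and a finite set of \emph{panels} with the following structure. Each chamber $c$ has a clique $C(c)$ of $X$. Each panel $\pi$ has a set of $b$ chambers, written $c\in\pi$, a clique $W_\pi$ of $X$, and an induced copy $B_\pi$ of $B$ in $X$. Moreover:
\begin{enumerate}[\rm(a)]
\item Every chamber belongs to exactly $k$ panels.
\item The graphs $B_\pi$ are pairwise disjoint, $B_\pi$ is disjoint from $W_\pi$, and every handle of $B_\pi$ is a handle of $X$.
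\item The copies of $\beta_1,\ldots,\beta_b$ in $B_\pi$ can be listed as $\beta_\pi(c)$, $c\in\pi$, so that $W_\pi\cup\beta_\pi(c)\subseteq C(c)$.
\item For each chamber $c$, the $k$ sets $C(c)\setminus W_\pi$ with $c\in\pi$ are pairwise disjoint.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=0$, take the empty graph, one chamber with the empty clique, and no panels.

Suppose that $X$ has been constructed for $k$. Choose a finite bipartite graph $\Theta$ with no cycle of length at most $40$ in which the nodes $j$ on one side have degree $|\Cc|$ and the nodes $p$ on the other side have degree $b$. A suitable finite covering of a complete bipartite graph will do; such coverings exist because free groups are residually finite.

Take pairwise disjoint copies $X_j$ of $X$ and $B_p$ of $B$. Label the edges at $j$ bijectively by the chambers of $X_j$, and label the edges at $p$ bijectively by $1,\ldots,b$. An edge $e=jp$ then determines a clique $C_e$ of $X_j$ and a clique $\beta_e$ of $B_p$. Define
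\[
W_p=\bigcup_{e\ni p}C_e,\qquad A_e=W_p\cup\beta_e\quad(e=jp),\qquad \Sigma_j=\bigcup_{e\ni j}(A_e\setminus C_e).
\]
The last union is disjoint, because $\Theta$ has no $4$-cycle, and it does not meet $X_j$. Take as bags the tame graphs
\[
H_j=X_j*\Sigma_j,\qquad H_p=B_p*W_p.
\]
For $e=jp$, the set $A_e$ is a clique in both bags, and we glue along the identity of $A_e$.

A vertex of $\Sigma_j$ lies in only one gluing set at $j$. Hence a vertex of $X_j$ travels at most two steps from $j$ without backtracking, and a vertex of $B_p$ travels at most one step from $p$. Thus (G1) holds. By Lemma \ref{l:glue}, the glued graph $X'$ is tame. Its vertex set is the disjoint union of those of the $X_j$ and the $B_p$. These graphs are induced subgraphs of $X'$, and their handles are handles of $X'$.

The chambers of $X'$ are the edges $e=jp$ of $\Theta$, with cliques $C'(e)=C_e\cup\Sigma_j$. There are two kinds of panels. Each panel $\pi$ of each $X_j$ is retained, with the same $B_\pi$ and with $W_\pi$ replaced by $W_\pi\cup\Sigma_j$. Each node $p$ is a new panel; its chambers are the edges at $p$, and its other data are $W_p$ and $B_p$.

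Properties (a) and (b) are now clear, and (c) follows from $A_e\subseteq C'(e)$. For (d), the $k$ retained panels containing $e=jp$ give the pairwise disjoint subsets $C_e\setminus W_\pi$ of $X_j$. The new panel gives $C'(e)\setminus W_p$, which lies in $\Sigma_j$.
\end{proof}

Applying this construction twice yields the main result of the section.

\begin{Proposition}\label{p:forced}
Let $r\ge2$ and $d=r+1$. There is a tame graph $X$ with a nonempty independent set $Y$ and pairwise disjoint handles $S_1,\ldots,S_m$ of size $d$ such that
\begin{enumerate}
\item $Y$ is disjoint from every $S_i\cup R(S_i)$;
\item whenever $X$ is an induced subgraph of an $r$-ordered graph, we have $\lambda(S_i)\le\lambda(Y)$ for some $i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Proposition \ref{p:chambers} to the edgeless graph on $d$ vertices, with its $d$ singletons as the given cliques and with $k=d$. Call the result $B$, and let $\beta_1,\ldots,\beta_b$ be the cliques of its chambers; they are nonempty. For a panel $\rho$ of $B$, write $S_\rho$ for its copy of the edgeless graph. The sets $S_\rho$ are pairwise disjoint handles of $B$.

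Now apply Proposition \ref{p:chambers} to $B$ and $\beta_1,\ldots,\beta_b$, with $k=rb+1$. Let $\Cc$ be the set of chambers of the resulting graph; we denote its panels by $\pi$. For each $\pi$, add a new vertex $y_\pi$ whose set of neighbors is $W_\pi$. Call the new graph $X$, and let $Y$ be the independent set of all the $y_\pi$. This last step glues complete graphs along cliques, with $\Theta$ a star. So $X$ is tame and handles are preserved, by Lemma \ref{l:glue}.

Let $S_1,\ldots,S_m$ be all the copies of the sets $S_\rho$ in all the graphs $B_\pi$. They are pairwise disjoint handles of $X$. The neighbors of $y_\pi$ form a clique, so $y_\pi\notin R(S_i)$. This proves (1). To prove (2), suppose that $X$ is an induced subgraph of an $r$-ordered graph.

\medskip
\noindent\textsc{Claim 1.} There is a panel $\pi$ with $\lambda(\{y_\pi\}\cup\beta_\pi(c))\le\lambda(Y)$ for all $c\in\pi$.

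\smallskip
\noindent\textsc{Proof of Claim 1.} The sets in the claim are noncliques, since $y_\pi$ has no neighbor in $B_\pi$. For $c\in\Cc$, let $Y_c=\{y_\pi : c\in\pi\}$, an independent set of size $k$. The supports of the generators $\lambda(Y_c)$ contain at most $r|\Cc|$ vertices altogether, whereas there are $k|\Cc|/b>r|\Cc|$ panels. Choose $\pi$ so that $y_\pi$ belongs to none of these supports.

Let $c\in\pi$, and let $\pi'$ be another panel containing $c$. By (b), (c) and (d) of Proposition \ref{p:chambers},
\[
\beta_\pi(c)\subseteq C(c)\setminus W_\pi\subseteq W_{\pi'}.
\]
Hence every vertex of $\beta_\pi(c)$ is adjacent to every vertex of $Y_c\setminus\{y_\pi\}$, a set that contains $\supp\lambda(Y_c)$. By (L1) and (L4),
\[
\lambda(\{y_\pi\}\cup\beta_\pi(c))\le\lambda(Y_c\cup\beta_\pi(c))=\lambda(Y_c)\le\lambda(Y).
\]
This proves Claim 1.

\medskip
Fix this panel, write $y=y_\pi$, and identify $B_\pi$ with $B$. Let $u$ be the largest of the generators $\lambda(\{y\}\cup\beta_i)$, $1\le i\le b$. Claim 1 says that $u\le\lambda(Y)$.

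\medskip
\noindent\textsc{Claim 2.} There is a panel $\rho$ of $B$ with $\lambda(S_\rho)\le u$.

\smallskip
\noindent\textsc{Proof of Claim 2.} Say $u=\lambda(\{y\}\cup\beta_i)$. The $d$ panels $\rho$ containing the $i$-th chamber of $B$ give pairwise disjoint sets $\beta_i\setminus W_\rho$. Since $|\supp u|<d$, one of these sets misses $\supp u$. For this $\rho$ we have $\supp u\subseteq\{y\}\cup W_\rho$.

Let $s\in S_\rho$. By Proposition \ref{p:chambers}(c), the set $W_\rho\cup\{s\}$ lies in some $\beta_j$. Therefore
\[
u=\lambda(\supp u)\le\lambda(\supp u\cup\{s\})\le\lambda(\{y\}\cup\beta_j)\le u.
\]
By (L3), $\lambda(\supp u\cup S_\rho)=u$, and Claim 2 follows from (L1).

\medskip
The two claims together give (2).
\end{proof}

\section{Lines and random placements}\label{s:random}

We shall attach the handles of $X$ to the members of a family of $d$-sets in which every $(d-1)$-subset has many completions. The set $Y$ will be attached to such a set of completions. To avoid induced $4$-cycles, different sets of completions should be nearly disjoint. An iterated wreath product construction achieves this.

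\begin{Lemma}\label{l:lines}
Let $d\ge1$ and $n\ge2$. There are a finite nonempty set $\Omega$, maps $v_i\colon\Omega\to V_i$ to pairwise disjoint finite sets $V_1,\ldots,V_d$, and, for each $i$, a partition of $\Omega$ into $n$-element sets called \emph{$i$-lines}, such that
\begin{enumerate}
\item on an $i$-line, $v_i$ is injective and $v_j$ is constant for $j\ne i$;
\item $|v_i(\ell)\cap v_i(\ell')|\le1$ for distinct $i$-lines $\ell,\ell'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $d=1$, let $\Omega=V_1=\{1,\ldots,n\}$ be a single line and let $v_1$ be the identity. Given the data for $d-1$, let $\Omega'$ consist of the pairs $(f,\omega)$ with $f\colon\Omega\to\{1,\ldots,n\}$ and $\omega\in\Omega$. Define
\[
v_d'(f,\omega)=f,\qquad v_i'(f,\omega)=\bigl(a,\ f|_{\Omega\setminus v_i^{-1}(a)}\bigr)\quad\text{for } i<d,\text{ where } a=v_i(\omega),
\]
and regard the images of these $d$ maps as disjoint. For $i<d$, the $i$-lines of $\Omega'$ are the sets $\{f\}\times\ell$, where $\ell$ is an $i$-line of $\Omega$. The $d$-line through $(f,\omega)$ is obtained by keeping $\omega$ fixed and varying the single value $f(\omega)$. Property (1) holds by induction and because $v_i'(f,\omega)$ does not involve $f(\omega)$ when $i<d$.

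For (2), we show that two values of $v_i'$ on an $i$-line determine the line. If $i=d$, they are two functions that differ exactly at $\omega$, and this is clear. If $i<d$, their first coordinates $a\ne a'$ determine $\ell$ by induction. Their second coordinates determine $f$, since $v_i^{-1}(a)$ and $v_i^{-1}(a')$ are disjoint.
\end{proof}

For the rest of the paper, fix $r\ge2$ and $d=r+1$, and let $X,Y,S_1,\ldots,S_m$ be as in Proposition \ref{p:forced}. Given $n$ and $h$, take $h$ disjoint copies of the structure in Lemma \ref{l:lines}, and call them \emph{blocks}. Put $M=|\Omega|$, and let $\Omega^*$ be the union of the $h$ copies of $\Omega$. It has $hM$ elements and $dhM/n$ lines. The elements of the copies of $V_i$ are \emph{vertices of type $i$}. For $\omega\in\Omega^*$, and for the $i$-line $\ell$ through $\omega$, write
\[
S(\omega)=\{v_1(\omega),\ldots,v_d(\omega)\},\qquad F(\ell)=S(\omega)\setminus\{v_i(\omega)\},\qquad P(\ell)=v_i(\ell).
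\]
The set $F(\ell)$ depends only on $\ell$. The sets $P(\ell)$ have $n$ elements, and those of two distinct lines share at most one vertex.

\begin{Definition}
A \emph{placement} is a tuple $(\ell,\varphi,\omega_1,\ldots,\omega_m)$ consisting of a line $\ell$, a map $\varphi\colon Y\to P(\ell)$ and elements $\omega_i\in\Omega^*$. The \emph{incidence graph} of a list of placements is the bipartite multigraph in which each placement is joined by $m+1$ edges to the blocks containing $\ell,\omega_1,\ldots,\omega_m$.

A \emph{state} consists of a set $\Phi\subseteq\Omega^*$ and a set $E_\ell\subseteq P(\ell)$ for each line $\ell$, such that
\[
|\Phi|\le\tfrac23hM\qquad\text{and}\qquad\sum_\ell|E_\ell|\ge\tfrac13hM.
\]
A placement \emph{refutes} the state if $\varphi(Y)\subseteq E_\ell$ and $\omega_1,\ldots,\omega_m\notin\Phi$.
\end{Definition}

The next lemma is proved by the deletion method of Erd\H{o}s \cite{Er}.

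\begin{Lemma}\label{l:random}
There are integers $n,h\ge3$ and a finite list of placements such that
\begin{enumerate}
\item every map $\varphi$ is injective;
\item the sets $\varphi(Y)$ of two different placements share at most one vertex;
\item the incidence graph is simple and has no cycle of length at most $40$;
\item every state is refuted by a placement in the list.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put
\[
\gamma=(3d)^{-|Y|}\,3^{-m},\qquad D=\lceil8(d+2)/\gamma\rceil,
\]
and choose $n\ge3$ with $(|Y|^2+D|Y|^4)/n\le\gamma/16$. This fixes $M$; the integer $h$ will be chosen last. Choose $L=DhM$ placements independently and uniformly at random.

Fix a state. The average of $|E_\ell|/n$ over all lines is at least $1/(3d)$. By convexity, a random placement satisfies $\varphi(Y)\subseteq E_\ell$ with probability at least $(3d)^{-|Y|}$. So it refutes the state with probability at least $\gamma$. By Chernoff's inequality, the probability that fewer than $\gamma L/2$ of the placements refute it is at most $e^{-\gamma L/8}\le e^{-(d+2)hM}$. There are at most $2^{hM}2^{dhM}$ states. Hence, with probability greater than $1/2$, every state is refuted by at least $\gamma L/2$ placements.

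Delete every placement involved in a failure of (1) or (2). A given placement violates (1) with probability at most $|Y|^2/n$. If it violates (2), then another placement has the same line and sends two elements of $Y$ into $\varphi(Y)$. The probability of this is at most
\[
L\cdot\frac{n}{dhM}\cdot|Y|^2\Bigl(\frac{|Y|}{n}\Bigr)^2\le\frac{D|Y|^4}{n}.
\]
The expected number of these deletions is therefore at most $\gamma L/16$.

Also delete one placement from each cycle of length $2s\le40$ in the incidence graph, counting a double edge as a cycle of length $2$. The endpoints of the edges among the $h$ blocks are independent and uniform. So the expected number of cycles of length $2s$ is at most
\[
L^s(m+1)^{2s}\,h^s\,h^{-2s}=\bigl(DM(m+1)^2\bigr)^s,
\]
which does not depend on $h$. For large $h$, the expected total number of deletions is thus at most $\gamma L/8$. By Markov's inequality, there are fewer than $\gamma L/2$ deletions with probability at least $3/4$.

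Both events occur for some choice of the placements. The remaining placements then satisfy (1)--(4).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix a list of placements as in Lemma \ref{l:random}, and let $\Theta$ be its incidence graph. We glue along $\Theta$, using the following bags.

The bag of a placement $p=(\ell,\varphi,\omega_1,\ldots,\omega_m)$ is a copy $X_p$ of $X$. The bag $H_g$ of a block $g$ is a split graph. Its independent set $V^g$ consists of the vertices of all types in that block. Its clique $U^g$ is the disjoint union of copies $R_{p,i}$ of $R(S_i)$, one for each pair $(p,i)$ such that the element $\omega_i$ of $p$ lies in the block $g$. The neighbors in $V^g$ of a vertex of $R_{p,i}$ are exactly the vertices of $S(\omega_i)$.

Along the $m+1$ edges at $p$ we make the following identifications.
\begin{itemize}
\item The independent set $Y$ of $X_p$ is identified with $\varphi(Y)$ by means of $\varphi$.
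\item For each $i$, the subgraph of $X_p$ on $S_i\cup R(S_i)$ is identified with the subgraph on $S(\omega_i)\cup R_{p,i}$, by any bijection that sends $S_i$ to $S(\omega_i)$.
\end{itemize}
In the second case, both subgraphs consist of an independent set of size $d$ completely joined to a clique. So all these maps are isomorphisms of induced chordal subgraphs. Let $H$ be the glued graph.

\begin{Proposition}\label{p:tame}
The graph $H$ is tame, and every bag is an induced subgraph of $H$.
\end{Proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{l:glue}. A nonbacktracking walk of length $5$ in $\Theta$ has three consecutive interior nodes $g,p,g'$, where $g,g'$ are blocks. A vertex of $U^g$ lies in only one gluing set at $g$. Hence a vertex traveling along the walk belongs to $V^g$ at $g$, and likewise to $V^{g'}$ at $g'$. At $p$ it then belongs to two of the pairwise disjoint sets $Y,S_1,\ldots,S_m$, which is impossible. This proves (G1).

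For (G2), let $a,c$ be nonadjacent vertices in a common gluing set. Then $a,c\in V^g$ for some block $g$. A nonadjacent pair in a gluing set of $X_p$ lies in one of $Y,S_1,\ldots,S_m$, so it lies in no second gluing set of $X_p$. The bags containing both $a$ and $c$ form the connected tree $T_a\cap T_c$ from the proof of Lemma \ref{l:glue}. They are therefore $H_g$ and certain bags $X_p$ glued directly to $H_g$ along sets containing $a$ and $c$.

\smallskip
\noindent\textbf{CASE 1:} The vertices $a,c$ have different types. Then they lie together in no set $\varphi(Y)$. In each of the bags $X_p$ in question they belong to a handle $S_i$, and their common neighbors there form $R(S_i)=R_{p,i}\subseteq U^g$. So $H_g$ is the required bag.

\smallskip
\noindent\textbf{CASE 2:} The vertices $a,c$ have the same type. Then they lie together in no set $S(\omega)$, and so they have no common neighbor in $H_g$. By Lemma \ref{l:random}(2), they lie in $\varphi(Y)$ for only one placement $p$. So $X_p$ is the required bag.
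\end{proof}

\begin{Proposition}\label{p:noorder}
If $2\le2q\le r$, then $I(H^c)^q$ does not have linear quotients.
\end{Proposition}

\begin{proof}
Assume to the contrary that $H$ is $r$-ordered. The sets $S(\omega)$ and $F(\ell)$ are independent and have at least two vertices, so $\lambda$ is defined on them. Let $u$ be the smallest generator for which
\[
\Phi=\{\omega\in\Omega^* : \lambda(S(\omega))\le u\}
\]
has at least $hM/3$ elements. The sets $V^g$ are pairwise disjoint in $H$: a vertex of $V^g$ that travels to another block arrives in the clique of that block and goes no further. Hence all $\omega$ with $\lambda(S(\omega))=u$ lie in one block, and
\[
|\Phi|<\tfrac13hM+M\le\tfrac23hM.
\]

For each line $\ell$, define
\[
E_\ell=\{v\in P(\ell) : \lambda(F(\ell)\cup\{v\})=\lambda(F(\ell))\le u\}.
\]
Let $\omega\in\Phi$. The support of $\lambda(S(\omega))$ has at most $r=d-1$ vertices, so it misses some $v_i(\omega)$. If $\ell$ is the $i$-line through $\omega$, then $v_i(\omega)\in E_\ell$ by (L2). The pair $(\ell,v_i(\omega))$ determines $\omega$. Therefore
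\[
\sum_\ell|E_\ell|\ge|\Phi|\ge\tfrac13hM,
\]
and we have obtained a state.

By Lemma \ref{l:random}(4), some placement $p=(\ell,\varphi,\omega_1,\ldots,\omega_m)$ refutes this state. Since $\emptyset\ne\varphi(Y)\subseteq E_\ell$, properties (L1) and (L3) give
\[
\lambda(\varphi(Y))\le\lambda(F(\ell)\cup E_\ell)=\lambda(F(\ell))\le u.
\]
On the other hand, $\lambda(S(\omega_i))>u$ for every $i$, since $\omega_i\notin\Phi$. Thus $\lambda(S_i)>\lambda(Y)$ for every $i$ in the induced copy $X_p$ of $X$. This contradicts Proposition \ref{p:forced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Carry out the construction with $r=2N$, and put $G=H^c$. By Proposition \ref{p:tame}, $G$ is gapfree and $\reg I(G)\le3$ over every field. Proposition \ref{p:noorder} gives (3). In particular, $I(G)$ does not have linear quotients, so it does not have linear resolution \cite[Theorem 3.2]{HHZ}. This proves (1), and (2) follows from \eqref{eq:reg}.
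\end{proof}

The same obstruction applies to the \emph{squarefree powers} $I(G)^{[q]}$, which are generated by the products of $q$ pairwise disjoint edges.

\begin{Corollary}
For every $N$ there is a gapfree graph $G'$ such that every nonzero ideal $I(G')^{[q]}$ with $q\ge2$ has linear resolution over every field, while $I(G')^{[q]}$ does not have linear quotients for any $1\le q\le N$.
\end{Corollary}

\begin{proof}
Let $G=H^c$ be as above, and obtain $G'$ by duplicating vertices until each vertex of $G$ has $N$ copies. In the complement of $G'$, two copies of a vertex have the same closed neighborhood. They never lie on a common induced $4$-cycle, and deleting one of them from an induced subcomplex containing both does not change its homotopy type. So the complement of $G'$ is tame, and $I(G')^q$ has linear resolution for $q\ge2$ by \eqref{eq:reg}. Linear resolution is preserved on passing to the generators that divide a fixed monomial \cite[Lemma 4.4]{HHZ2}. This gives the first assertion.

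Suppose that $I(G')^{[q]}$ has a linear quotients order for some $q\le N$. Define the support of a generator to be the set of vertices of $H$ that have a copy occurring in it. Every nonclique of $H$ contains such a support, because $q\le N$. Define $\lambda$ as before. The proof of Lemma \ref{l:lambda} applies with $x_z$ replaced by a copy of $x_z$. The proofs of Propositions \ref{p:forced} and \ref{p:noorder} use only that lemma, so we reach the same contradiction.
\end{proof}

\begin{Remark}
It is conjectured in \cite[Conjecture 1.2]{E+} that linear quotients pass from one power of an edge ideal to all higher powers. Theorem \ref{t:main} does not decide that conjecture. It shows that the exponent from which linear quotients appear cannot be bounded in terms of the regularity, even when all fields are taken into account. Our graphs are very large, and we have not tried to determine the least number of vertices needed for a given $N$.
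\end{Remark}

\end{document}
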